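\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Joint cumulants without polynomiality]{Joint cumulants and natural independence without polynomiality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasebe and Saigo characterized the joint cumulants of natural independence by multilinearity, polynomiality and extensivity. We remove polynomiality, and assume no continuity in its place. A multilinear functional which is extensive for a single number $N\geq 2$ of copies is a linear combination of the cumulant with permuted arguments. This holds for $\ast$-algebras, $C^*$-algebras and von Neumann algebras, and it remains true if one admits only faithful states, only traces, or only commutative algebras. The independence need not be associative.

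We also classify the associative notions of independence in each of these settings. There are five for general states, and only two, tensor and free, for faithful states or for traces.
\end{abstract}

\section{Introduction}
A notion of independence in non-commutative probability is a rule for computing mixed moments from the moments of the individual algebras. Speicher \cite{Spe}, Ben Ghorbal and Sch\"urmann \cite{B-S} and Muraki \cite{Mur1} studied the rules which are universal and associative. The outcome is the following list of natural independences.

\begin{defi}\label{five}
Let $\varphi$ be a state on a unital $\ast$-algebra with $\ast$-subalgebras $\A_1,\A_2$. Consider words $X_1\cdots X_n$ with letters taken alternately from $\A_1$ and $\A_2$. Let $I$ and $J$ be the sets of positions of the two kinds of letters, and $X_I$, $X_J$ the corresponding ordered products. \\
(1) Tensor independence: $\varphi(X_1\cdots X_n)=\varphi(X_I)\varphi(X_J)$. \\
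(2) Free independence: after the unit is adjoined to $\A_1$ and $\A_2$, $\varphi(X_1\cdots X_n)=0$ whenever all $\varphi(X_i)=0$. \\
(3) Boolean independence: $\varphi(X_1\cdots X_n)=\prod_i\varphi(X_i)$. \\
(4) Monotone independence: $\varphi(X_1\cdots X_n)=\varphi(X_I)\prod_{j\in J}\varphi(X_j)$. \\
(5) Anti-monotone independence: the rule (4) with $I$ and $J$ exchanged.
\end{defi}

Write $N.X$ for the sum of $N$ independent copies of $X$. Hasebe and Saigo \cite[Section 3]{H-S} proved that each natural independence has exactly one family of joint cumulants with the following properties.
\begin{itemize}
\item[(MK1)] Multilinearity: $K_n$ is linear in each of its $n$ arguments.
\item[(MK2)] Polynomiality: $K_n(X_1,\dots,X_n)-\varphi(X_1\cdots X_n)$ is a fixed polynomial in the moments $\varphi(X_{i_1}\cdots X_{i_p})$, $p<n$, $i_1<\dots<i_p$.
\item[(MK3')] Extensivity: $K_n(N.X_1,\dots,N.X_n)=NK_n(X_1,\dots,X_n)$ for all $N$.
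\end{itemize}
Hasebe and Lehner \cite{H-L} extended this theorem to spreadability systems. Jekel and Liu \cite[Proposition 7.9]{J-L} extended it to the independences defined by trees, and their proof uses extensivity for one value of $N$. Both papers keep a polynomiality axiom. For a single classical random variable, Mattner \cite{Mat} replaced polynomiality by continuity and additivity; see also \cite{Cer}.

Polynomiality is known to be automatic in one situation. Suppose that a multilinear expression is defined functorially for \emph{all linear functionals} on all algebras. Then it is a polynomial in the moments, by a lemma of Ben Ghorbal and Sch\"urmann which was generalized by Manzel and Sch\"urmann \cite{M-S}. In that framework moments can be prescribed independently of each other, which is impossible for states. The classification theorems \cite{B-S,Mur1,Mur2} also start from a product defined on all linear functionals. Manzel and Sch\"urmann \cite[Section 2]{M-S} mention the classification for von Neumann algebras with normal states as an open problem.

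In the present paper we work with states only, and we assume neither polynomiality nor continuity. Section \ref{sec:dot} introduces twelve settings and the dot operation. The settings are obtained by choosing $\ast$-algebras, $C^*$-algebras or von Neumann algebras, and then general states, faithful states, traces or commutative algebras.

In Section \ref{sec:poly} we prove that, in every setting, a multilinear functional which depends only on the joint distribution is a polynomial in the moments (Theorem \ref{poly}). For one bounded classical variable this is related to Kwapie\'n's theorem on invariant linear functionals \cite{Kwa}; see also \cite{CGLL}. For continuous tensor fields on classical sample spaces there is a similar classification, of Chentsov type, in \cite{SAJL}.

Section \ref{sec:cum} contains the main result, Theorem \ref{main}. It determines all the functionals which satisfy (MK1), and (MK3') for one $N\geq2$. They are the linear combinations of $K_n(X_{\sigma(1)},\dots,X_{\sigma(n)})$, $\sigma\in S_n$. Thus (MK2) serves only to fix a scalar factor and the order of the arguments. Examples show that the remaining hypotheses cannot be dropped.

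In Section \ref{sec:indep} we classify the associative notions of independence in all twelve settings (Theorem \ref{class}). For general and faithful states we reduce the question to Muraki's theorem. This reduction is not available for traces, and there we give a direct proof that only tensor and free independence exist. We also obtain the answer to the problem of Manzel and Sch\"urmann as far as joint distributions are concerned.

\section{Dot operation for products of states}\label{sec:dot}
A \emph{space} is a pair $(\A,\varphi)$ of a unital $\ast$-algebra and a state on it. The \emph{distribution} of a tuple $X=(X_1,\dots,X_n)$ is the collection of the values of $\varphi$ on all words in the $X_i$ and $X_i^*$. We put $[n]=\{1,\dots,n\}$.

\begin{defi}
A \emph{setting} is the class of all spaces of a given level and a given type.
\begin{itemize}
\item[(1)] The \emph{level} is one of the following: $\ast$-algebras; $C^*$-algebras; von Neumann algebras with normal states.
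\item[(2)] The \emph{type} is one of the following: \emph{general} (no restriction); \emph{faithful} ($\varphi$ is faithful); \emph{tracial} ($\varphi$ is a trace); \emph{commutative} ($\A$ is commutative).
\end{itemize}
A \emph{morphism} is a state-preserving $\ast$-homomorphism, not necessarily unital, and normal at the von Neumann level.
\end{defi}

The paper \cite{H-S} is written in the general type at the level of $\ast$-algebras. From now on a setting is fixed, and all spaces belong to it unless stated otherwise.

\begin{defi}
A \emph{functional of order $n$} assigns to every space $(\A,\varphi)$ a map $T\colon\A^n\to\comp$. It is called a \emph{statistic} if these maps are multilinear and $T(X)$ depends only on the distribution of $X$.
\end{defi}

\begin{lem}\label{zigzag}
A functional which is invariant under unital morphisms depends only on the distribution.
\end{lem}
\begin{proof}
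Let $\A_0\subset\A$ be the unital $\ast$-, $C^*$- or von Neumann subalgebra generated by $X$, according to the level. Let $\pi$ be the GNS representation of $(\A_0,\varphi)$, and equip $\pi(\A_0)$ with the vector state. The maps $\A\leftarrow\A_0\to\pi(\A_0)$ are unital morphisms in the setting. The last space and the tuple $\pi(X)$ are determined up to isomorphism by the distribution of $X$.
\end{proof}

\begin{defi}\label{product}
An \emph{$N$-fold product} assigns to spaces $\A_1,\dots,\A_N$ a space $\A$ and morphisms $\iota_j\colon\A_j\to\A$, subject to one condition: for finite tuples $X^j$ in $\A_j$, the distribution of $(\iota_1(X^1),\dots,\iota_N(X^N))$ depends only on the distributions of the separate tuples $X^j$.

For $N=2$ we write $\A=\A_1\odot\A_2$. The product is \emph{associative} if elements of $\A_1,\A_2,\A_3$ always have the same joint distribution in $(\A_1\odot\A_2)\odot\A_3$ as in $\A_1\odot(\A_2\odot\A_3)$.
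\end{defi}

\begin{exa}\label{examples}
The five natural independences give associative products in the general type. The tensor and free products also exist in the tracial and faithful types (see \cite{VDN,Dyk}), and the tensor product exists in the commutative type. Iteration gives $N$-fold products for all $N$. The scalar-valued tree independences \cite{J-L} and the bigraph independences \cite{G-J} give further $N$-fold products of $C^*$-algebras, which need not come from an associative product.
\end{exa}

\begin{defi}\label{dot}
Fix an $N$-fold product. Morphisms $X\mapsto X^{(j)}$, $j\in[N]$, from $\A$ to a space $\widetilde\A$ are \emph{independent copies} if their images have the joint distribution given by the product of $\A,\dots,\A$. We then put
\[
N.X=X^{(1)}+\dots+X^{(N)}.
\]
A functional $T$ is \emph{$N$-extensive} if $T(N.X_1,\dots,N.X_n)=NT(X_1,\dots,X_n)$ for every space, every tuple and every choice of independent copies.
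\end{defi}

\begin{prop}\label{extstat}
A multilinear $N$-extensive functional is a statistic.
\end{prop}
\begin{proof}
Let $h\colon\A\to\mathcal B$ be a morphism. Independent copies of $\mathcal B$, composed with $h$, are independent copies of $\A$. For these copies $N.X_i=N.h(X_i)$, so that $NT(X)=NT(h(X))$. Now apply Lemma \ref{zigzag}.
\end{proof}

\section{Polynomiality of statistics}\label{sec:poly}
A \emph{list} is a nonempty sequence $w=(i_1,\dots,i_p)$ of distinct elements of $[n]$, and $X_w:=X_{i_1}\cdots X_{i_p}$. We call the numbers $\varphi(X_w)$ the \emph{multilinear moments} of $X$. In the tracial type we identify lists which differ by a rotation. In the commutative type we identify lists with the same entries. Let $\mathcal W(n)$ be the set of partitions of $[n]$ into lists, and put
\[
\varphi_\Pi(X)=\prod_{w\in\Pi}\varphi(X_w),\qquad \Pi\in\mathcal W(n).
\]
In the commutative type $\mathcal W(n)$ is the set of ordinary partitions. In the tracial type we identify it with $S_n$ through the cycle decomposition, and we write $\tau$ and $\tau_\sigma$ for $\varphi$ and $\varphi_\Pi$. The number of cycles of $\sigma$ is denoted by $|\sigma|$, and $E_{ij}$ are the matrix units.

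\begin{thm}\label{poly}
In every setting, the functionals $\varphi_\Pi$, $\Pi\in\mathcal W(n)$, form a basis of the space of statistics of order $n$.
\end{thm}

We begin with linear independence. The models in its proof will be used again.

\begin{lem}\label{models}
The functionals $\varphi_\Pi$ are linearly independent in every setting.
\end{lem}
\begin{proof}
(1) General and faithful types. Let complex numbers $m_w$ be given. Take a vector space with basis $e_w$, where $w$ is a list or is empty. Put $L_ie_w=e_{(i,w)}$ if $i$ is not in $w$, and $L_ie_w=0$ otherwise. Define a linear form $f$ by $f(e_\emptyset)=1$ and $f(e_w)=m_w$. Choose an inner product for which $e_\emptyset$ is a unit vector orthogonal to $\ker f$. Then $\langle e_\emptyset,L_we_\emptyset\rangle=m_w$. So the multilinear moments of matrices can be prescribed arbitrarily, which settles the general type. The faithful type follows, since faithful states are dense in the states of a matrix algebra.

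(2) Tracial type. For $0<t<1/n$, equip $M_n(\comp)\oplus\comp$ with the trace $t\Tr\oplus(1-nt)$. The elements $X_i=E_{i\sigma(i)}$ satisfy
\begin{equation}\label{test}
\tau_\rho(X)=\delta_{\rho\sigma}\,t^{|\sigma|}\quad(\rho\in S_n),\qquad \tau(X_i^*X_i)=t .
\end{equation}

(3) Commutative type. Take the set of all subsets $S\subset[n]$, with the uniform probability, as a sample space. For real numbers $y=(y_S)_{S\ne\emptyset}$, put
\begin{equation}\label{cmodel}
X_i^y(S)=\begin{cases}0,& i\notin S,\\ y_S,& i=\min S,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}
Then $2^n\varphi(X_R^y)$ is $y_R$ plus an affine function of the $y_S$ with $S\supsetneq R$. Hence the map from $y$ to the multilinear moments is an affine bijection of $\real^{2^n-1}$.
\end{proof}

It remains to show that the $\varphi_\Pi$ span. This is done in the next five propositions. In each of them $T$ is a statistic of order $n$.

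\begin{prop}\label{general}
Theorem \ref{poly} holds in the general type, at every level.
\end{prop}
\begin{proof}
By the GNS construction we may assume that the $X_i$ act on a space $H$ and that $\varphi$ is the vector state of $\Omega\in H$. At the level of $\ast$-algebras, $H$ is a pre-Hilbert space and $\A$ consists of all adjointable operators. At the other levels $\A=B(H)$.

We first make the variables nilpotent. On $\comp^2$, with the vector state of $e_1$, put
\[
Y=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}=1+J-2E_{22},\qquad J=E_{12}-E_{21}.
\]
Then $Y^2=0$ and $\langle e_1,Ye_1\rangle=1$. Conjugation by $1\otimes\operatorname{diag}(1,-1)$ preserves the state, fixes each $X_i\otimes1$ and changes the sign of $X_1\otimes J$. Therefore
\[
T(X_1\otimes J,X_2\otimes1,\dots,X_n\otimes1)=0 .
\]
The same holds with $E_{22}$ in place of $J$, because that tuple has the distribution of $(0,X_2,\dots,X_n)$. Hence $T(X)=T(X_1\otimes Y,X_2\otimes1,\dots,X_n\otimes 1)$. We repeat this for every variable, each time with a new factor $\comp^2$. The result is a tuple $Z$, and a vector which we again call $\Omega$, such that
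\[
T(Z)=T(X),\qquad\langle\Omega,Z_w\Omega\rangle=\varphi(X_w)\ \text{ for all lists }w,
\]
and every product of the $Z_i$ with a repeated index is zero.

Next we pass to finite dimensions. Let $V$ be the span of $\Omega$ and the vectors $Z_w\Omega$. It is invariant under the $Z_i$, and its dimension is bounded by a number $d\geq2$ depending only on $n$. Let $P$ be the orthogonal projection onto $V$ and $Q=1-P$. For $|z|=1$ the unitary $U=P+\bar zQ$ fixes $\Omega$, and
\[
UZ_iU^*=PZ_iP+z\,PZ_iQ+QZ_iQ .
\]
The value of $T$ on the right-hand sides is a polynomial in $z$. It equals $T(Z)$ on the unit circle, and hence also at $z=0$. The tuple at $z=0$ has the distribution of $(PZ_iP)_i$. After extension by zero we may regard these operators as matrices $M_i\in M_d(\comp)$, with the vector state of $e_1$. We have shown that
\begin{equation}\label{finite}
T(X)=T(M),\qquad\langle e_1,M_we_1\rangle=\varphi(X_w),\qquad \Tr M_w=0 .
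\end{equation}
The last equality holds because $M_w^2=0$.

Finally, the restriction of $T$ to $M_d(\comp)$ is multilinear and invariant under $1\oplus U(d-1)$. We use the first fundamental theorem of invariant theory \cite{Weyl}: multilinear $U(k)$-invariants of vectors, covectors and matrices on $\comp^k$ are spanned by complete contractions. With $R=1-E_{11}$, it follows that this restriction is a linear combination of products of the expressions
\[
\langle e_1,M_{i_1}RM_{i_2}\cdots RM_{i_p}e_1\rangle,\qquad \Tr(RM_{j_1}\cdots RM_{j_q}),
\]
in which each index is used once. Expanding $R$, we get products of the $\langle e_1,M_we_1\rangle$ and the $\Tr M_w$. The coefficients do not depend on $X$, so \eqref{finite} proves the claim.
\end{proof}

\begin{prop}\label{faithful}
Theorem \ref{poly} holds in the faithful type, at every level.
\end{prop}
\begin{proof}
We extend $T$ to a statistic of the general type at the same level; then Proposition \ref{general} applies. Regard $T$ as a function on the set $\mathcal D$ of distributions of $n$-tuples in faithful spaces. This set is convex, as direct sums show.

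We claim that for $\mu,\nu\in\mathcal D$ the function $s\mapsto T((1-s)\mu+s\nu)$ is a polynomial of degree at most $n$ on the rationals of $[0,1]$. Fix $k\geq n$ and let $s=l/k$. Realize the mixture on a direct sum of $k$ spaces of weight $1/k$, of which $l$ carry $\nu$ and $k-l$ carry $\mu$. Multilinearity expands $T$ as a sum over maps $f\colon[n]\to[k]$, where the $i$th variable is cut down to the summand $f(i)$. The distribution of such a tuple depends only on $k$, on the fibres of $f$, and on which fibres go to summands carrying $\nu$. The number of maps with given data is a product of falling factorials $(l)_a(k-l)_b$ with $a+b\leq n$. So the function agrees with a polynomial $p_k$ of degree at most $n$ at the points $l/k$. Since $p_k=p_{kk'}=p_{k'}$, the claim follows.

Let $\mu$ be a distribution of the general type. Call $\nu\in\mathcal D$ a \emph{companion} of $\mu$ if $(1-s)\mu+s\nu\in\mathcal D$ for $0<s\leq1$. Companions exist. Indeed, realize $\mu$ on the algebra $\A$ generated in its GNS representation, with vector state $\varphi$. Let $(\xi_k)$ be a finite or countable basis of the space of polynomial vectors. If $\varepsilon_k>0$ decrease fast enough and are normalized, then $\rho=\sum_k\varepsilon_k\langle\xi_k,\cdot\,\xi_k\rangle$ is a faithful state on $\A$, normal at the von Neumann level. (At the level of $\ast$-algebras, convergence can be arranged because $\A$ has countable dimension.) The distribution of the tuple under $\rho$ is a companion.

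Fix distinct rationals $s_0,\dots,s_n\in(0,1/2]$. Choose constants $c_j$ such that $p(0)=\sum_jc_jp(s_j)$ for all polynomials $p$ of degree at most $n$, and put
\[
\widetilde T(\mu)=\sum_jc_j\,T((1-s_j)\mu+s_j\nu).
\]
This does not depend on the companion $\nu$. For if $\nu'$ is another, then
\[
g(s,s')=T((1-s-s')\mu+s\nu+s'\nu')
\]
is defined on $[0,1/2]^2\setminus\{(0,0)\}$, and the claim gives
\[
\sum_jc_jg(s_j,0)=\sum_{j,l}c_jc_lg(s_j,s_l)=\sum_lc_lg(0,s_l).
\]
Taking $\nu=\mu$ shows that $\widetilde T=T$ on $\mathcal D$. Any finite family of variables can be represented on one algebra $\A$ as above, with one state $\rho$. On that algebra $\widetilde T$ is a linear combination of the multilinear maps $T$ for the states $(1-s_j)\varphi+s_j\rho$. Hence $\widetilde T$ is multilinear.
\end{proof}

In the commutative and tracial types, every distribution at the $C^*$-level also occurs at the von Neumann level, by the GNS construction. We call such distributions \emph{bounded} and treat the two levels together.

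\begin{prop}\label{commutative}
Theorem \ref{poly} holds in the commutative type for bounded distributions.
\end{prop}
\begin{proof}
By linearity it suffices to consider bounded real random variables. Suppose first that all $X_i$ take values in $[0,1]$. Let $U_1,\dots,U_n$ be uniform on $[0,1)$, independent of each other and of $X$. Put
\[
V=U_1-X_1+1_{\{U_1<X_1\}},
\]
which is $U_1-X_1$ modulo $1$. The tuples $(V,X_2,\dots,X_n)$ and $(U_1,X_2,\dots,X_n)$ have the same distribution. By linearity in the first argument,
\[
T(X)=T(1_{\{U_1<X_1\}},X_2,\dots,X_n).
\]
Repeating this, we replace every $X_i$ by $1_{\{U_i<X_i\}}$. The joint distribution of these indicators is determined by their multilinear moments, which are those of $X$. So $T(X)$ depends only on the multilinear moments of $X$.

The same is true without the restriction to $[0,1]$. Given two bounded real tuples with the same multilinear moments, write $X_i=2C\widehat X_i-C$ with one large constant $C$ for both. Expanding $T$, we get tuples with entries $\widehat X_i$ or $1$, to which the previous paragraph applies.

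Thus $T(X)=T(X^y)$, where $X^y$ is the tuple \eqref{cmodel} with the same multilinear moments $m=(m_S)$ as $X$. The sample space of $X^y$ is fixed and finite, so $T(X^y)$ is a polynomial in $y$, and hence a polynomial $p(m)$. Since $T$ is homogeneous of degree one in each variable, each monomial of $p$ contains every index exactly once.
\end{proof}

\begin{prop}\label{tracial}
Theorem \ref{poly} holds in the tracial type for bounded distributions.
\end{prop}
\begin{proof}
We work in $\A\otimes M_n(\comp)$ with the product trace. For fixed $X$, the multilinear form $Y\mapsto T(X_1\otimes Y_1,\dots,X_n\otimes Y_n)$ is $U(n)$-invariant. By the first fundamental theorem it equals $\sum_{\sigma\in S_n}T_\sigma(X)\Tr_\sigma(Y)$, where $\Tr_\sigma$ is the product of traces along the cycles of $\sigma$. Taking $Y_i=E_{i\sigma(i)}$, and then $Y_i=1$, we get
\[
T_\sigma(X)=T(X_1\otimes E_{1\sigma(1)},\dots,X_n\otimes E_{n\sigma(n)}),\qquad T=\sum_\sigma n^{|\sigma|}T_\sigma .
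\]
Suppose that $\sigma(i)=j\neq i$, and let $u\in\A$ be unitary. Conjugation by $u\otimes E_{jj}+1\otimes(1-E_{jj})$ replaces $X_i$ by $X_iu^*$ and $X_j$ by $uX_j$, and leaves the other entries unchanged. Displaying only the $i$th and $j$th arguments, we conclude that
\[
T_\sigma(X_iu,X_j)=T_\sigma(X_i,uX_j).
\]
Since unitaries span $\A$, this holds for all $u\in\A$. So we may move the factors along each cycle, until one argument in the cycle is the product along it and the others are $1$. Therefore
\[
T_\sigma(X)=S(Z_1,\dots,Z_r),\qquad r=|\sigma|,
\]
where $S$ is a statistic and $Z_1,\dots,Z_r$ are the products along the cycles.

Different cycles occupy orthogonal corners of $\A\otimes M_n(\comp)$. Hence $S(Z)$ depends only on the distributions of the individual $Z_c$. If these are self-adjoint, we may replace them by independent bounded classical variables. Proposition \ref{commutative} then gives $S(Z)=\gamma_\sigma\prod_c\tau(Z_c)$ with a constant $\gamma_\sigma$. By linearity this holds for all $Z$, so $T_\sigma=\gamma_\sigma\tau_\sigma$.
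\end{proof}

A $\ast$-algebra need not contain enough unitaries or indicator functions for the last two proofs. We therefore reduce the remaining settings to the bounded ones. The series in the next proof follows the idea of Boas \cite{Boas}, who showed that every real sequence is the moment sequence of a signed measure.

\begin{prop}\label{unbounded}
Theorem \ref{poly} holds in the tracial and commutative types at the level of $\ast$-algebras.
\end{prop}
\begin{proof}
By Propositions \ref{commutative} and \ref{tracial} we may subtract a linear combination of the $\varphi_\Pi$ and assume that $T$ vanishes on bounded distributions. We show that $T$ vanishes on self-adjoint tuples.

For $B\subset[n]$, consider the algebra of polynomials in self-adjoint variables $x_i$, $i\in B$, which commute in the commutative type. Let $\mathcal E_B$ be the real vector space of Hermitian tracial functionals on this algebra. A positive element of $\mathcal E_B$ is called bounded if it is a multiple of a bounded distribution. We need two facts about $\psi\in\mathcal E_B$.
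\begin{itemize}
\item[(a)] For each $d$, some difference of bounded positive elements agrees with $\psi$ up to degree $d$.
\item[(b)] $\psi$ is a difference of two positive elements.
\end{itemize}

By finite-dimensional duality, (a) amounts to showing that a polynomial $p$ annihilated by all bounded distributions is annihilated by $\psi$. In the commutative type $p=0$. In the tracial type $\Tr p$ vanishes on all tuples of self-adjoint matrices, hence on all tuples of matrices, and in particular $p(0)=0$. Given a word $x_{i_1}\cdots x_{i_e}$, substitute $x_i=\sum_{j:i_j=i}t_jE_{j,j+1}$, with indices modulo $e$. The coefficient of $t_1\cdots t_e$ in $\Tr p$ shows that the coefficients of $p$ on the rotations of this word have sum zero. So $p$ is a sum of commutators, and (a) follows.

For (b), choose bounded positive $\mu_d,\nu_d$ successively, so that $\sum_{e\leq d}(\mu_e-\nu_e)$ agrees with $\psi$ up to degree $d$. Then $\mu_d-\nu_d$ vanishes in degrees below $d$. Before passing to the next step, dilate all variables by a large $C$ and multiply $\mu_d$ and $\nu_d$ by $C^{-d}$. This does not change $\mu_d-\nu_d$ up to degree $d$. It makes all moments of $\mu_d$ and $\nu_d$ of degree below $d$ smaller than $2^{-d}$ in modulus. Thus $\sum\mu_d$ and $\sum\nu_d$ converge on every polynomial, and their difference is $\psi$.

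Now let $\pi$ be a partition of $[n]$, and let $\mu_B\in\mathcal E_B$, $B\in\pi$, be positive with $\sum_B\mu_B(1)\leq1$. Form the direct sum of the polynomial algebras with these functionals, and of a copy of $\comp$ carrying the remaining mass. For $i\in B$ let $X_i$ be $x_i$ in the summand $B$ and zero elsewhere. Put $F_\pi((\mu_B)_{B\in\pi})=T(X)$. We prove that $F_\pi=0$ by induction, starting from the finest partition. The partition with one block gives the proposition.

Fix a block $B$ and the arguments of the other blocks. If their total mass is $1$, then $\mu_B=0$ and $F_\pi=0$. Otherwise let $F$ be the resulting function of $\mu_B$. Realize $\mu_B=\mu+\mu'$ on two summands and expand $T$. The mixed terms are values of $F_\rho$ for partitions $\rho$ obtained by splitting $B$, so they vanish. Hence $F(\mu+\mu')=F(\mu)+F(\mu')$. By (b), $F$ extends to an additive map on $\mathcal E_B$, namely
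\[
\Lambda(\mu-\mu')=k\big(F(\mu/k)-F(\mu'/k)\big),\qquad k\text{ a large integer}.
\]
For $i\in B$, let $D_i$ be the map of $\mathcal E_B$ induced by $x_i\mapsto2x_i$. Linearity of $T$ gives $\Lambda\circ(D_i-2)=0$. The map $D_i-2$ multiplies a moment of degree $e$ in $x_i$ by $2^e-2$. So its range contains every element of $\mathcal E_B$ which vanishes on the monomials of degree one in $x_i$.

Suppose that $\psi$ vanishes on the monomials of degree one in every variable. Sort the other monomials by the first variable whose degree is not one. This writes $\psi$ as a sum of elements of these ranges, so $\Lambda(\psi)=0$. By (a) with $d=|B|$, it follows that $F(\mu_B)$ is an integer combination of values of $F$ at bounded arguments. Doing this for each block in turn, we express $F_\pi$ by values of $T$ on bounded distributions. Hence $F_\pi=0$.
\end{proof}

This completes the proof of Theorem \ref{poly}. We shall also use it for several spaces at once.

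\begin{cor}\label{several}
Let $T(X^1;\dots;X^r)$ be defined for tuples $X^j$ of fixed lengths in arbitrary spaces $(\A_j,\varphi_j)$. Suppose that it is multilinear in all entries and depends only on the distributions of the separate tuples. Then $T$ is a unique linear combination of the products $\prod_j(\varphi_j)_{\Pi_j}(X^j)$.
\end{cor}
\begin{proof}
Fix $X^2,\dots,X^r$ and apply Theorem \ref{poly} to $X^1$. By Lemma \ref{models}, each coefficient is a fixed linear combination of values of $T$ at finitely many fixed tuples $X^1$. So the coefficients satisfy the hypothesis for $r-1$ spaces, and we conclude by induction.
\end{proof}

\section{Characterization of cumulants}\label{sec:cum}
To single out one cumulant we use the following normalization.
\begin{itemize}
\item[(MK2')] $K_n(X_1,\dots,X_n)=\varphi(X_1\cdots X_n)$ whenever $\varphi(X_w)=0$ for all lists $w$ of length less than $n$.
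\end{itemize}
It follows from (MK1) and (MK2), since (MK1) forces the polynomial in (MK2) to have no constant term.

\begin{thm}\label{main}
Fix a setting, an integer $N\geq2$ and an $N$-fold product. Let $n\geq1$.
\begin{itemize}
\item[(1)] There is exactly one multilinear $N$-extensive functional $K_n$ which satisfies (MK2'). It is a polynomial in the multilinear moments.
\item[(2)] A multilinear functional $T$ of order $n$ is $N$-extensive if and only if there are constants $c_\sigma$ such that
\[
T(X_1,\dots,X_n)=\sum_{\sigma\in S_n}c_\sigma K_n(X_{\sigma(1)},\dots,X_{\sigma(n)}).
\]
The space of these functionals has dimension $n!$ in the general and faithful types, $(n-1)!$ in the tracial type, and $1$ in the commutative type.
\item[(3)] If the product comes from a natural independence, then $K_n$ is the corresponding tensor, free, Boolean or monotone cumulant, whatever the value of $N$.
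\end{itemize}
\end{thm}
\begin{proof}
Let $\mathcal S$ be the space of statistics of order $n$. By Proposition \ref{extstat}, the multilinear $N$-extensive functionals form the kernel of $\Phi-N$, where $\Phi\colon\mathcal S\to\mathcal S$ is defined by
\[
(\Phi T)(X)=T(N.X_1,\dots,N.X_n).
\]
For a list $w=(i_1,\dots,i_p)$ we have
\[
\varphi(N.X_{i_1}\cdots N.X_{i_p})=\sum_{f\colon[p]\to[N]}\varphi\big(X_{i_1}^{(f(1))}\cdots X_{i_p}^{(f(p))}\big).
\]
The constant maps contribute $N\varphi(X_w)$. By Corollary \ref{several}, every other term is a linear combination of products of at least two moments. Multiplying over $w\in\Pi$, we get
\begin{equation}\label{triangular}
\Phi\varphi_\Pi\in N^{|\Pi|}\varphi_\Pi+\operatorname{span}\{\varphi_{\Pi'}:|\Pi'|>|\Pi|\}.
\end{equation}
Let $\mathcal S'$ be the span of the $\varphi_\Pi$ with $|\Pi|\geq2$. By Theorem \ref{poly} and \eqref{triangular}, $\Phi-N$ maps $\mathcal S$ into $\mathcal S'$. It is invertible on $\mathcal S'$, because $N^r\neq N$ for $r\geq2$. Hence every class in $\mathcal S/\mathcal S'$ contains exactly one $N$-extensive statistic.

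Let $K_n$ be the one in the class of $\varphi(X_1\cdots X_n)$. It satisfies (MK2'). Permuting its arguments gives the $N$-extensive statistics in the classes of $\varphi(X_w)$, for all lists $w$ of length $n$. These classes form a basis of $\mathcal S/\mathcal S'$, which proves (2).

For the uniqueness in (1), we must show that $\sum_wc_w\varphi(X_w)$, summed over lists of length $n$, vanishes on all tuples as in (MK2') only if all $c_w=0$. Take an $n$-cycle $\sigma$ and $X_i=E_{i\sigma(i)}$ in $M_n(\comp)$, with the state of density $\operatorname{diag}(p_1,\dots,p_n)$, $p_i>0$. The only nonzero multilinear moments are
\[
\varphi(X_iX_{\sigma(i)}\cdots X_{\sigma^{n-1}(i)})=p_i .
\]
Varying $\sigma$ and $p$ settles the general and faithful types. The choice $p_i=1/n$ settles the tracial type. In the commutative type, take all $X_i$ equal to one uniformly distributed $n$th root of unity.

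Finally, the cumulants of \cite[Section 3]{H-S} satisfy (MK1), (MK2) and (MK3'), so (3) follows from (1). Here anti-monotone independence has the monotone cumulants, since reversing the order of the copies does not change $N.X$.
\end{proof}

The usual characterization by the vanishing of mixed cumulants loses its polynomiality assumption as well.

\begin{cor}
Consider tensor, free or Boolean independence. A statistic which vanishes whenever its arguments split into two nonempty independent families is a linear combination of the corresponding cumulant with permuted arguments.
\end{cor}
\begin{proof}
Such a statistic is $2$-extensive by multilinearity.
\end{proof}

\begin{rem}
The hypotheses of Theorem \ref{main} are needed.

(1) For $N=1$ every statistic is extensive. Without multilinearity, the functional $K_3(X_1,X_2,X_3)+K_2(X_1,X_2)$ is extensive and satisfies (MK2').

(2) Infinite-dimensional algebras cannot be left out of the commutative type. Let $\theta$ be a field automorphism of $\comp$ which does not fix $\real$ pointwise. On finite probability spaces put $E^\theta[X]=\sum_\omega\theta(P(\omega))X(\omega)$. This is linear, depends only on the distribution, and factorizes over independent variables. The classical cumulants computed from $E^\theta$ are therefore multilinear and extensive. Already the first of them is not a multiple of the expectation.

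(3) As in Definition \ref{dot}, extensivity has to be required for every choice of copies. Let $\sigma_t^\varphi$ be the modular group of a faithful normal state, and fix $t\neq0$. The functional $\varphi(X\sigma_t^\varphi(Y))-\varphi(X)\varphi(Y)$ is extensive for the canonical copies in a tensor power. It is not a polynomial in the moments, as one sees with $X=E_{12}$ and $Y=E_{21}$ in $M_2(\comp)$.
\end{rem}

\section{Natural independence for states and traces}\label{sec:indep}
We now determine the associative products to which Theorem \ref{main} applies. We say that a product \emph{is} one of the natural independences if $\iota_1(\A_1)$ and $\iota_2(\A_2)$ always obey the corresponding rule of Definition \ref{five}. The maps $\iota_j$ will usually be omitted.

\begin{thm}\label{class}
Let $\odot$ be an associative product, at any of the three levels.
\begin{itemize}
\item[(1)] In the general type, $\odot$ is one of the five natural independences. If the maps $\iota_j$ are unital, it is tensor or free.
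\item[(2)] In the faithful type and in the tracial type, $\odot$ is tensor or free.
\item[(3)] In the commutative type, $\odot$ is tensor.
\end{itemize}
\end{thm}

All these cases occur, by Example \ref{examples}. We start with words of length two.

\begin{lem}\label{two}
For any $2$-fold product, $\varphi(ab)=\varphi(ba)=\varphi(a)\varphi(b)$ for $a\in\A_1$, $b\in\A_2$.
\end{lem}
\begin{proof}
By Corollary \ref{several}, $\varphi(ab)=c\,\varphi(a)\varphi(b)$ with a constant $c$. The projections $p_j=\iota_j(1)$ satisfy $\varphi(1-p_j)=0$. The Cauchy--Schwarz inequality gives $\varphi(p_1p_2)=\varphi(p_2)=1$, so $c=1$. The same argument applies to $ba$.
\end{proof}

This proves (3). For the general and faithful types we use the following result, in which $\sqcup$ is the free product of algebras without identification of units.

\begin{thm}[Muraki \cite{Mur1}]\label{muraki}
Suppose that a linear functional $\varphi_1\star\varphi_2$ on $\A_1\sqcup\A_2$ is assigned to all linear functionals $\varphi_j$ on all complex associative algebras $\A_j$. Assume that $\star$ is associative, commutes with pull-back by pairs of algebra homomorphisms, restricts to $\varphi_j$ on $\A_j$, and takes the value $\varphi_1(a)\varphi_2(b)$ on $ab$ and $ba$ for $a\in\A_1$, $b\in\A_2$. Then $\star$ is the tensor, free, Boolean, monotone or anti-monotone product.
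\end{thm}

\begin{proof}[Proof of Theorem \ref{class} in the general and faithful types]
By Corollary \ref{several}, the expectation of an alternating word in $\A_1\odot\A_2$ is a polynomial in the multilinear moments of its letters. The polynomial depends only on the length of the word and on the algebra of its first letter. It is multilinear in the letters, so it defines a linear functional $\varphi_1\star\varphi_2$ on $\A_1\sqcup\A_2$ for arbitrary algebras and linear functionals.

The conditions on pull-backs and restrictions are clear, and Lemma \ref{two} gives the condition on $ab$ and $ba$. On a word in three algebras, $(\varphi_1\star\varphi_2)\star\varphi_3$ and $\varphi_1\star(\varphi_2\star\varphi_3)$ are two universal linear combinations of products of multilinear moments. They agree for the spaces of our setting, because $\odot$ is associative. By the uniqueness in Corollary \ref{several} they have the same coefficients. Hence $\star$ is associative, and Theorem \ref{muraki} applies.

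Suppose that the $\iota_j$ are unital. In the Boolean, monotone and anti-monotone cases there is a $j$ such that $\varphi(a^*ea)=0$ for all centered $a\in\A_j$, where $e$ is the unit of the other algebra. This contradicts $e=1$. In the faithful type the $\iota_j$ are automatically unital, since $\varphi(1-\iota_j(1))=0$.
\end{proof}

A product of traces determines its polynomials only up to rotations of the lists, so the above argument does not apply to it. We argue directly. Two ideas come from the earlier classifications: Speicher \cite{Spe} derived from associativity that certain coefficients are $0$ or $1$, and Muraki \cite{Mur2} used positivity to eliminate coefficients.

Put $\|x\|_2=\tau(x^*x)^{1/2}$. The elements with $\|x\|_2=0$ form a two-sided ideal on which $\tau$ vanishes. It contains $1-\iota_j(1)$, so we may compute as if the $\iota_j$ were unital. By Corollary \ref{several}, centered elements $a_i\in\A_1$ and $b_i\in\A_2$ satisfy
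\begin{equation}\label{Dm}
\tau(a_1b_1\cdots a_mb_m)=\sum_{\alpha,\beta}c_m(\alpha,\beta)\,\tau_\alpha(a)\,\tau_\beta(b),
\end{equation}
where $\alpha,\beta\in S_m$ have no fixed points and the coefficients are universal. In particular there is a constant $q$ such that, for centered elements,
\begin{equation}\label{q}
\tau(a_1b_1a_2b_2)=q\,\tau(a_1a_2)\,\tau(b_1b_2).
\end{equation}

\begin{lem}\label{qlemma}
We have $q\in\{0,1\}$. If $q=1$, the product is tensor.
\end{lem}
\begin{proof}
Take centered self-adjoint unitaries $a\in\A_1$, $b\in\A_2$, $c\in\A_3$. The elements $ab$, $ba$ and $bcb$ are centered. Apply \eqref{q} in $(\A_1\odot\A_2)\odot\A_3$, and then in $\A_1\odot(\A_2\odot\A_3)$:
\begin{align*}
\tau\big((ab)\,c\,(ba)\,c\big)&=q\,\tau(abba)\,\tau(c^2)=q,\\
\tau\big(a\,(bcb)\,a\,c\big)&=q\,\tau(a^2)\,\tau(bcbc)=q^2 .
\end{align*}
The two words are the same, so $q=q^2$.

For arbitrary centered self-adjoint $a\in\A_1$ and $b\in\A_2$, Lemma \ref{two} and \eqref{q} give
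\[
\|ab-ba\|_2^2=2(1-q)\,\tau(a^2)\,\tau(b^2).
\]
If $q=1$, the two algebras therefore commute modulo the null ideal. By Lemma \ref{two} they are tensor independent.
\end{proof}

The following proposition completes the proof of Theorem \ref{class}.

\begin{prop}
If $q=0$, the product is free.
\end{prop}
\begin{proof}
We prove by induction on $m$ that \eqref{Dm} vanishes for all pairs of spaces. This is known for $m\leq2$. Let $m\geq3$ and assume it for all smaller values.

First, every alternating word with at most $2m-1$ letters has the same trace as in the free product. This follows by induction on the number of letters. Centering a letter changes the word by a multiple of a shorter one. In a word of odd length at least three, the first and last letters can be merged under the trace. A centered word of even length has trace zero by assumption, after a rotation if necessary.

Next we use positivity. Cut the word in \eqref{Dm} into two halves $w_1,w_2$ with $m$ letters each. After its two middle letters are merged, $w_j^*w_j$ has $2m-1$ letters. So $\|w_j\|_2$ has its value in the free product, which is the product of the $2$-norms of the letters. The Cauchy--Schwarz inequality yields
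\[
|\tau(a_1b_1\cdots a_mb_m)|\leq\prod_{i=1}^m\|a_i\|_2\,\|b_i\|_2 .
\]
Insert the tuples \eqref{test} for $\alpha$ and $\beta$, with parameters $t$ and $s$. They are centered because $\alpha$ and $\beta$ have no fixed points. We obtain
\[
|c_m(\alpha,\beta)|\,t^{|\alpha|}s^{|\beta|}\leq t^{m/2}s^{m/2}.
\]
Letting $t\to0$, we see that $c_m(\alpha,\beta)=0$ unless $|\alpha|\geq m/2$. Thus only those $\alpha$ remain whose cycles all have length two.

Finally we use associativity. Fix such an $\alpha$ and put $j=\alpha(1)$. Let $a_1=a_j=u$ be a centered self-adjoint unitary in $\A_1$. For each of the other cycles $(i,\alpha(i))$, let $a_i=a_{\alpha(i)}$ be a symmetric random sign in a classical space $\A_2$, with independent signs for different cycles. In $\A_1\odot\A_2$ the $a_i$ are centered, and $\tau(a_ia_k)=\delta_{k,\alpha(i)}$ for $i\neq k$. Let $b_1,\dots,b_m$ be centered elements of a third space $\A_3$. Computing in $(\A_1\odot\A_2)\odot\A_3$, we get
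\begin{equation}\label{last}
\tau(a_1b_1\cdots a_mb_m)=\sum_\beta c_m(\alpha,\beta)\,\tau_\beta(b).
\end{equation}
In $\A_1\odot(\A_2\odot\A_3)$ the same word is $uWuW'$, where
\[
W=b_1a_2\cdots a_{j-1}b_{j-1},\qquad W'=b_ja_{j+1}\cdots a_mb_m .
\]
These are alternating words of centered letters in $\A_2\odot\A_3$, with at most $2m-3$ letters each. Hence $\tau(W)=\tau(W')=0$, and $\tau(uWuW')=0$ by \eqref{q}. So \eqref{last} vanishes for all centered $b$, and \eqref{test} gives $c_m(\alpha,\beta)=0$. This finishes the induction.

By the first step of the argument, every word now has the same trace as in the free product.
\end{proof}

\begin{rem}
Manzel and Sch\"urmann \cite[Section 2]{M-S} consider von Neumann algebras with normal states, and ask for the tensor category structures whose unit object is initial. We take the morphisms to be unital, so that this object is $\comp$. Such a structure provides natural inclusions $\iota_j\colon\A_j\to\A_1\odot\A_2$, compatible with the associativity constraint. By naturality the mixed moments are invariant under unital morphisms of either factor. By Lemma \ref{zigzag} the structure is then an associative product in the sense of Definition \ref{product}. Theorem \ref{class} shows that its notion of independence is tensor or free.

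This determines the von Neumann algebra generated by the two factors in its GNS representation. We do not classify the ambient algebras $\A_1\odot\A_2$, which may contain more than the state detects.
\end{rem}

\begin{thebibliography}{99}
\bibitem{B-S} A.\ Ben Ghorbal and M.\ Sch\"urmann, Non-commutative notions of stochastic independence, Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{133} (2002), 531--561.
\bibitem{Boas} R.P.\ Boas, The Stieltjes moment problem for functions of bounded variation, Bull.\ Amer.\ Math.\ Soc.\ \textbf{45} (1939), 399--404.
\bibitem{Cer} S.\ de la Cerda, A characterization of the cumulants as continuous moment-based statistics, arXiv:2606.29615.
\bibitem{CGLL} S.\ Chen, N.\ Gao, D.H.\ Leung and L.\ Li, Do law-invariant linear functionals collapse to the mean?, arXiv:2107.11239.
\bibitem{Dyk} K.J.\ Dykema, Faithfulness of free product states, J.\ Funct.\ Anal.\ \textbf{154} (1998), 323--329.
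\bibitem{G-J} N.\ Gilliers and D.\ Jekel, Bigraph independence: a mixture of the five natural independences, arXiv:2601.15215.
\bibitem{H-L} T.\ Hasebe and F.\ Lehner, Cumulants, spreadability and the Campbell-Baker-Hausdorff series, arXiv:1711.00219.
\bibitem{H-S} T.\ Hasebe and H.\ Saigo, Joint cumulants for natural independence, arXiv:1005.3900.
\bibitem{J-L} D.\ Jekel and W.\ Liu, An operad of non-commutative independences defined by trees, arXiv:1901.09158.
\bibitem{Kwa} S.\ Kwapie\'n, Linear functionals invariant under measure preserving transformations, Math.\ Nachr.\ \textbf{119} (1984), 175--179.
\bibitem{M-S} S.\ Manzel and M.\ Sch\"urmann, Non-commutative stochastic independence and cumulants, arXiv:1601.06779.
\bibitem{Mat} L.\ Mattner, What are cumulants?, Doc.\ Math.\ \textbf{4} (1999), 601--622.
\bibitem{Mur1} N.\ Muraki, The five independences as natural products, Infin.\ Dimens.\ Anal.\ Quantum Probab.\ Relat.\ Top.\ \textbf{6} (2003), 337--371.
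\bibitem{Mur2} N.\ Muraki, A simple proof of the classification theorem for positive natural products, Probab.\ Math.\ Statist.\ \textbf{33} (2013), 315--326.
\bibitem{SAJL} L.\ Schwachh\"ofer, N.\ Ay, J.\ Jost and H.V.\ L\^e, Congruent families and invariant tensors, arXiv:1705.11014.
\bibitem{Spe} R.\ Speicher, On universal products, in Free Probability Theory, Fields Inst.\ Commun.\ \textbf{12} (Amer.\ Math.\ Soc., 1997), 257--266.
\bibitem{VDN} D.\ Voiculescu, K.J.\ Dykema and A.\ Nica, \textit{Free Random Variables}, CRM Monograph Series, Amer.\ Math.\ Soc., 1992.
\bibitem{Weyl} H.\ Weyl, \textit{The Classical Groups}, Princeton Univ.\ Press, 1939.
\end{thebibliography}
\end{document}
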